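\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Julia}{\mathcal{J}}
\newcommand{\Fatou}{\mathcal{F}}
\newcommand{\classB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Log}{Log}

\title{An elementary construction of wandering domains\\
for composite entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
N.~Fagella, S.~Godillon and X.~Jarque proved in \cite{FGJ} that two entire maps
in class $\classB$, neither of which has a wandering domain, may have a
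composition with two grand orbits of wandering domains. We give a short proof
that uses no quasiconformal maps. An interpolation series and one application of
the Schauder--Tychonoff theorem produce a map $h\in\classB$ with a wandering
domain, and $h\circ h$ splits into two hyperbolic factors by an affine change of
variable. We also give a short, independent proof of the other theorem of
\cite{FGJ}, which counts the grand orbits of wandering domains in C.~Bishop's
example.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Fatou and Julia, the dynamical plane of an entire function $f$
has been divided into two parts. The \textit{Fatou set} $\Fatou(f)$ is the
largest open set on which the iterates $f^n$ form a normal family, and the
\textit{Julia set} $\Julia(f)$ is its complement. If $W$ is a component of
$\Fatou(f)$, each image $f^n(W)$ lies in a component $W_n$. One calls $W$
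\textit{wandering} when the $W_n$ are pairwise distinct, and
\textit{preperiodic} otherwise. A wandering domain is \textit{oscillating} if its
orbits are unbounded but do not tend to infinity. Two components belong to the
same \textit{grand orbit} if they have forward images in a common component.

The existence of wandering domains is closely tied to the \textit{singular set}
$S(f)$, the closure of the set of critical values and finite asymptotic values of
$f$. Transcendental entire functions can have wandering domains, as Baker
\cite{Bak76} discovered, whereas rational maps cannot, by Sullivan's theorem
\cite{Sul}. Neither can entire functions with finite singular set
\cite{EL92,GK}; see \cite{Ye} for a recent new proof. The next class to consider
is the \textit{Eremenko--Lyubich class} $\classB$ of transcendental entire
functions for which $S(f)$ is bounded.

The first wandering domains in class $\classB$ were obtained by Bishop
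\cite[Theorem 17.1]{Bis}, who used quasiconformal folding to build a map with at
least two grand orbits of them. Variants of his example appear in
\cite{FGJ,Laz,FJL}. Mart\'i-Pete and Shishikura \cite{MS} later found a simpler
construction, which gives maps of finite order and replaces folding by a surgery
on $2\cosh z$. We refer to \cite{Rip} for a recent review. All these
constructions straighten a quasiregular model by the measurable Riemann mapping
theorem, and must then estimate the straightening map well enough to follow an
infinite orbit. Our starting point is that an example can be written as a series.

\begin{thm}\label{thm:example}
Let $c_n:=2\pi i n^2$. There are complex numbers $(a_n)_{n\ge5}$ with
$|a_n|\le4$ such that
$$
h(z):=(e^z-1)^2\left(1+\sum_{n\ge5}a_n\,\frac{1-(z-c_n)}{(z-c_n)^2}\right)
$$
belongs to $\classB$ and has an oscillating wandering domain containing $c_5$.
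\end{thm}

Fagella, Godillon and Jarque \cite{FGJ} proved two theorems, whose lettering we
keep. The first, obtained with the hyperbolic-geometry methods of
Mihaljevi\'c-Brandt and Rempe-Gillen \cite{MR}, concerns Bishop's particular
function.

\begin{thmalpha}[{\cite[Theorem A]{FGJ}}]\label{thm:A}
Every wandering domain of Bishop's function belongs to one of the two grand
orbits provided by his construction.
\end{thmalpha}

The second, which is our main subject, concerns composition. Bergweiler and Wang
\cite{BW} had shown that $f\circ g$ has wandering domains exactly when $g\circ f$
does. Singh \cite[Theorem 4]{Sin} had found a domain that lies in periodic
components for $f$ and $g$ but in a wandering one for $f\circ g$, with no control
of $f$ and $g$ elsewhere. Theorem B of \cite{FGJ} shows that wandering domains
can be created by composition alone. We prove it in the following form, in which
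the last sentence is an addition.

\begin{thmalpha}\label{thm:B}
There are $f,g\in\classB$ such that every Fatou component of $f$ and of $g$ is
preperiodic, while $f\circ g$ has two distinct grand orbits of wandering domains.
In fact, the Fatou set of each of $f$ and $g$ is the basin of a single attracting
fixed point, and contains the singular set.
\end{thmalpha}

Here two is a lower bound for the number of grand orbits, as it is in the proof
given in \cite{FGJ}. That proof runs Bishop's construction for two interlocking
functions, and then repeats the argument for Theorem~\ref{thm:A} to exclude
wandering domains for each of them. We take instead
$$
f(z)=h\Big(\frac{z-\rho}{\varepsilon}\Big),\qquad g(z)=\rho+\varepsilon h(z),
$$
with $\rho$ large and $\varepsilon$ small. Then $f\circ g=h\circ h$, and the
Fatou sets of $f$ and $g$ are determined by the Schwarz lemma.

Several of the ideas involved come from earlier work. Orbits that make longer and
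longer excursions go back to Eremenko and Lyubich \cite{EL87}, and Bishop used
critical points to compensate for the expansion along each excursion. The closest
precedent is \cite{MS}, where critical points are placed along the imaginary axis
and a fixed point theorem is used to aim the orbit of each at the next; see also
\cite{BL}. Reading off membership of $\classB$ from an asymptotic formula, and
rescaling a map in $\classB$ to make it hyperbolic, are standard devices (see for
instance \cite[Section 4]{AB} and \cite{Rem}).

The simplification comes from two observations. First, the critical points of
high degree in \cite{Bis,FGJ,MS} are unnecessary. Squaring a radius once per
excursion is enough, so it suffices to prescribe $h$ and $h'$ at the points
$c_n$, which is a linear interpolation problem. Second, when $h$ is bounded on a
half-plane, one affine map makes both factors of $h\circ h$ hyperbolic at once.

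Section~\ref{sec:prelim} lists the classical results we quote.
Theorem~\ref{thm:example} is proved in Section~\ref{sec:example},
Theorem~\ref{thm:A} in Section~\ref{sec:A}, and Theorem~\ref{thm:B} in
Section~\ref{sec:B}. The whole proof of Theorem~\ref{thm:B} consists of
Sections~\ref{sec:example} and~\ref{sec:B}, which use nothing from
Section~\ref{sec:A} or from \cite{Bis,FGJ,MS}.


\section{Preliminaries}\label{sec:prelim}

We write $D(z,r)$ for the open disk of center $z$ and radius $r$. For a
transcendental entire function $f$, the Fatou and Julia sets are completely
invariant, $\Fatou(f\circ f)=\Fatou(f)$, and every open set that meets the
nonempty set $\Julia(f)$ contains infinitely many periodic points; see
\cite{Ber}. Apart from basic complex analysis, the only other tool needed for
Theorem~\ref{thm:B} is the following case of the Schauder--Tychonoff theorem.

\begin{thm}[{\cite{Tyc}}]\label{thm:fixed}
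Let $X$ be a countable product of nonempty compact convex subsets of $\C$, with
the product topology. Every continuous map $X\to X$ has a fixed point.
\end{thm}

The remaining facts are used only for Theorem~\ref{thm:A}. Let
$P(f):=\bigcup_{n\ge0}f^n(S(f))$ be the \textit{postsingular set}. Every iterate
of $f$ is an unbranched covering over any domain disjoint from $P(f)$.

\begin{thm}[{\cite[Proposition 3 and Theorem 1]{EL92}}]\label{thm:EL}
If $f\in\classB$, then every Fatou component of $f$ is simply connected, and no
orbit in $\Fatou(f)$ tends to infinity.
\end{thm}


\section{The example}\label{sec:example}

We first show that the series in Theorem~\ref{thm:example} defines a map in class
$\classB$ for every choice of the coefficients. We then choose them so that the
orbit of $c_5$ visits every $c_n$.

\subsection{The prototype map}

For a sequence $a=(a_n)_{n\ge5}$ with $|a_n|\le4$, put
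$$
R_a(z):=1+\sum_{n\ge5}a_n\,\frac{1-(z-c_n)}{(z-c_n)^2}
\qquad\text{and}\qquad h_a(z):=(e^z-1)^2R_a(z).
$$
When $|z-c_n|\ge1$, the $n$-th term has modulus at most $8/|z-c_n|$. Hence $R_a$
is meromorphic in $\C$, with at most double poles at the points $c_n$ and no
other poles.

We need two estimates. If $|\Im z|\le\pi/2$, then $|z-c_n|\ge4n^2$. The series
therefore converges uniformly in $(a,z)$ for such $z$, and
\begin{equation}\label{eq:strip}
|R_a(z)-1|\le\sum_{n\ge5}\frac{2}{n^2}\le\frac12
\qquad\text{for }|\Im z|\le\frac{\pi}{2}.
\end{equation}
Next, let $z$ be at distance $d\ge1$ from $\{c_n\}_{n\ge5}$, and let $c_m$ be a
nearest point of this set. Then $|z-c_n|\ge\frac12|c_n-c_m|\ge(n-m)^2$ for all
$n\ge5$, so
\begin{equation}\label{eq:far}
|R_a(z)-1|\le\eta(d):=\sum_{j\in\Z}\frac{8}{\max\{d,j^2\}}.
\end{equation}
The function $\eta$ is bounded on $[1,\infty)$ and tends to $0$ at infinity, by
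dominated convergence.

\begin{thm}\label{thm:prototype}
For every such sequence $a$, the function $h=h_a$ is transcendental entire, and
there are constants $M>0$ and $\rho\ge2$ such that
\begin{description}
\item[(a)] $h(c_n)=a_n$ and $h'(c_n)=0$ for all $n\ge5$;
\item[(b)] $|h(z)|\le M(1+e^{2\Re z})$ for all $z\in\C$;
\item[(c)] if $|h(z)|\ge\rho$, then $\Re z>0$ and $|h'(z)|\ge|h(z)|$;
\item[(d)] $S(h)\subset\overline{D(0,\rho)}$, and so $h\in\classB$.
\end{description}
\end{thm}

\subsection{Proof of Theorem \ref{thm:prototype}}

Since $e^{c_n}=1$ and $(e^t-1)^2(1-t)/t^2=1+O(t^2)$, we have
$h(c_n+t)=a_n+O(t^2)$ as $t\to0$. Thus $h$ is entire and \textbf{(a)} holds.

Outside the disjoint disks $D(c_n,1)$, the bound \textbf{(b)} follows from
\eqref{eq:far}. In particular $h$ is bounded on their boundaries, uniformly in
$n$. The maximum principle then gives \textbf{(b)} everywhere, with a larger $M$.

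By \eqref{eq:far} again, $e^{-2z}h(z)=(1-e^{-z})^2R_a(z)$ tends uniformly to $1$
as $\Re z\to+\infty$. Its principal logarithm $u$ tends uniformly to $0$, and so
does $u'$ by Cauchy's estimate. Hence there is $x_0>0$ such that
\begin{equation}\label{eq:tract}
h(z)=e^{2z+u(z)},\qquad|u(z)|\le1,\qquad|u'(z)|\le1
\qquad\text{for }\Re z>x_0.
\end{equation}
In particular $h$ is transcendental. Using \textbf{(b)}, choose $\rho\ge2$ with
$|h|<\rho$ on $\{\Re z\le x_0\}$. If $|h(z)|\ge\rho$, then $\Re z>x_0$ and
$|h'(z)/h(z)|=|2+u'(z)|\ge1$. This is \textbf{(c)}.

By \textbf{(c)}, all critical values lie in $D(0,\rho)$. Suppose that $h$ has a
finite limit $v$, with $|v|>\rho$, along a curve tending to infinity. The curve
eventually stays in $\{\Re z>x_0\}$. There $2z+u(z)$ is a continuous logarithm of
$h(z)$, so it too has a finite limit along the curve. This is impossible because
$u$ is bounded, and \textbf{(d)} follows. \qed

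\subsection{Proof of Theorem \ref{thm:example}}

To choose the coefficients, we treat all the points of the desired orbit as
unknowns.

\begin{lem}\label{lem:orbit}
There are a sequence $a$ with $|a_n|\le4$ and points $z_{n,k}$, for $n\ge5$ and
$0\le k\le n$, such that $|z_{n,k}|\le4(k+1)$ and $h_a$ acts as
$$
c_n\longmapsto a_n=z_{n,0}\longmapsto z_{n,1}\longmapsto\cdots
\longmapsto z_{n,n}\longmapsto c_{n+1}.
$$
\end{lem}

\begin{proof}
Consider the compact convex sets
$$
Q_k:=\Big\{z\in\C\ \Big|\ \Re z\ge0,\ |\Im z|\le\frac\pi2,\ |z|\le4(k+1)\Big\}
$$
and their product $X:=\prod_{n\ge5}\prod_{k=0}^{n}Q_k$. Given $(z_{n,k})\in X$,
set $a_n:=z_{n,0}$, so that $|a_n|\le4$, and set $z_{n,n+1}:=c_{n+1}$. With
principal branches, define
$$
s_{n,k}:=\sqrt{\frac{z_{n,k+1}}{R_a(z_{n,k})}},\qquad
z_{n,k}^*:=\Log(1+s_{n,k})\qquad(0\le k\le n).
$$
We have $\Re z_{n,k+1}\ge0$, so by \eqref{eq:strip} the quotient lies in the
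closed sector $\{|\arg w|\le2\pi/3\}\cup\{0\}$. On this sector the square root is
continuous and has nonnegative real part. Since the series for $R_a(z_{n,k})$
converges uniformly on $X$, each $z_{n,k}^*$ is a continuous function on $X$.

If $\Re s\ge0$, then $\Log(1+s)=\int_0^1 s(1+ts)^{-1}dt$ has nonnegative real
part, imaginary part in $[-\pi/2,\pi/2]$, and modulus at most $|s|$. Moreover
$|z_{n,k+1}|$ is at most $4(k+2)$ if $k<n$, and equals $2\pi(k+1)^2$ if $k=n$. In
both cases it is at most $8(k+1)^2$, so \eqref{eq:strip} gives
$|s_{n,k}|\le4(k+1)$. Therefore $z_{n,k}^*\in Q_k$.

By Theorem~\ref{thm:fixed}, the map $(z_{n,k})\mapsto(z_{n,k}^*)$ has a fixed
point in $X$. At this point $e^{z_{n,k}}-1=s_{n,k}$, and squaring gives
$h_a(z_{n,k})=z_{n,k+1}$. Finally, $h_a(c_n)=a_n$ by
Theorem~\ref{thm:prototype}\textbf{(a)}.
\end{proof}

From now on $h=h_a$ for this sequence $a$, and $\zeta_j:=h^j(c_5)$. We keep the
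notation $z_{n,n+1}=c_{n+1}$.

\begin{lem}\label{lem:fatou}
The point $c_5$ belongs to $\Fatou(h)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:prototype}\textbf{(b)} and Cauchy's estimates, there is
$L\ge2$ such that, for all $n\ge5$,
$$
|h'(z)|\le L^n\quad\text{and}\quad|h''(z)|\le L^n
\qquad\text{whenever }\Re z\le4n+5.
$$
This half-plane contains the unit disks around $c_n,z_{n,0},\dots,z_{n,n}$. Put
$r_n:=L^{-3n^2}$. Since $6n^2-n(n+2)\ge3(n+1)^2$ for $n\ge5$, we have
\begin{equation}\label{eq:radii}
L^{n(n+2)}r_n^2\le r_{n+1}<1.
\end{equation}
We claim that every $z\in D(c_n,r_n)$ satisfies
$$
|h^{k+1}(z)-z_{n,k}|<L^{n(k+1)}r_n^2\qquad(0\le k\le n+1).
$$
For $k=0$ this is Taylor's formula, as $h'(c_n)=0$. If it holds for some
$k\le n$, then $h^{k+1}(z)\in D(z_{n,k},1)$ by \eqref{eq:radii}, and the bound on
$h'$ gives it for $k+1$.

Thus $h^{n+2}$ maps $D(c_n,r_n)$ into $D(c_{n+1},r_{n+1})$, and the intermediate
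images stay within distance $1$ of the corresponding images of $c_n$. It follows
that $|h^j-\zeta_j|<1$ on $D(c_5,r_5)$ for all $j\ge0$. Every sequence of
iterates therefore has a subsequence which is uniformly bounded on this disk or
tends uniformly to infinity on it. Hence the iterates are normal there.
\end{proof}

\begin{lem}\label{lem:distinct}
The Fatou components $W_j$ containing the points $\zeta_j$, $j\ge0$, are pairwise
distinct.
\end{lem}

\begin{proof}
Suppose that $W_j=W_{j+p}$ with $p\ge1$. For large $n$, choose $m_n\ge0$ such
that $\zeta_{m_n+j+p-1}=c_n$. The map $h^{p-1}$ is bounded on bounded sets and
sends $h^{m_n}(\zeta_j)$ to $c_n$, so $h^{m_n}(\zeta_j)\to\infty$. On the other
hand, $h^{m_n}(\zeta_{j+p})=h(c_n)=a_n$ is bounded. As $\zeta_j$ and
$\zeta_{j+p}$ both lie in $W_j$, this contradicts the normality of the iterates
on $W_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
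We have $h\in\classB$ by Theorem~\ref{thm:prototype}, and $W_0$ is wandering by
Lemma~\ref{lem:distinct}. It is oscillating because the orbit of $c_5$ contains
both $(c_n)$ and the bounded sequence $(a_n)$.
\end{proof}


\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We deduce Theorem~\ref{thm:A} from a general criterion. Its proof adapts the
normal families argument of \cite{Bak70,BHKMT}. Related results on the distance
between wandering domains and the postsingular set are proved in \cite{BFJK}.

\begin{lem}\label{lem:criterion}
Let $F\in\classB$, and let $\Omega$ be a union of grand orbits of Fatou
components of $F$. Suppose that for every $\alpha\in\Julia(F)$ there is $c>0$
such that
\begin{equation}\label{eq:shield}
D(q,c|q-\alpha|)\subset\Omega
\end{equation}
for all $q\in P(F)\setminus\{\alpha\}$ sufficiently close to $\alpha$. Then
$\Omega$ contains every wandering domain of $F$.
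\end{lem}

\begin{proof}
Suppose that $z$ lies in a wandering domain outside $\Omega$. By
Theorem~\ref{thm:EL}, $F^n(z)\to\alpha\in\C$ along a subsequence, to which we
restrict $n$. The points $F^n(z)$ lie in distinct components, so
$\alpha\in\Julia(F)$. Put
$$
E_n(t):=\alpha+(F^n(z)-\alpha)e^{it}.
$$
The circle $E_n([0,2\pi])$ surrounds $\alpha$, so it meets $\Julia(F)$, Fatou
components being simply connected. Let $\theta_n\in(0,2\pi)$ be minimal with
$E_n(\theta_n)\in\Julia(F)$. The arc $E_n([0,\theta_n))$ lies in the component of
$F^n(z)$, so $E_n([0,\theta_n])$ avoids $\Omega$. We may assume that
$\theta_n\to\theta$.

Choose $\delta>0$ with $e^{2\delta}-1<c$, and let $T$ be the open
$\delta$-neighborhood of $[0,\theta]$ in $\C$. The domains $E_n(T)$ omit $\alpha$
and shrink to it. For large $n$, every $t\in T$ is within $2\delta$ of some
$s\in[0,\theta_n]$, and then $q=E_n(t)$ satisfies
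$$
|E_n(s)-q|=|e^{i(s-t)}-1|\,|q-\alpha|<c|q-\alpha|.
$$
Since $E_n(s)\notin\Omega$, condition \eqref{eq:shield} shows that $E_n(T)$
avoids $P(F)$. As $T$ is convex, $E_n$ lifts to a holomorphic map $G_n:T\to\C$
with $F^n\circ G_n=E_n$ and $G_n(0)=z$. Note that $G_n(\theta_n)\in\Julia(F)$.

Any given periodic cycle avoids $E_n(T)$ for large $n$, and so is omitted by
$G_n$. By Montel's theorem, a subsequence of $(G_n)$ converges to a holomorphic
map $G$ with $G(0)=z\in\Fatou(F)$ and $G(\theta)\in\Julia(F)$. Hence $G$ is not
constant, and by Hurwitz's theorem it omits every periodic point. But $G(T)$ is
an open set meeting $\Julia(F)$, a contradiction.
\end{proof}

Let now $F\in\classB$ be Bishop's function. Theorem~\ref{thm:A} takes this
function as given, so we recall the features of its construction that we use; see
\cite[Section 17]{Bis} and the account of it in \cite[Section 3]{FGJ}. Write
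$x_k:=F^k(1/2)$. There are constants $b>0$ and $\kappa\in(0,1)$, and disks
$U_n=D(w_n,\sigma_n)$ and $V_n=D(w_n,\kappa\sigma_n)$ for $n\ge N$, such that
\begin{description}
\item[(i)] $F$ commutes with complex conjugation, the orbits of $\pm1$ and $1/2$
tend to infinity, and $F'(x_k)\ne0$ for all $k\ge0$;
\item[(ii)] the disks $U_n$ shrink to $1/2$, and $\sigma_n\ge b|w_n-1/2|$;
\item[(iii)] $F^k(U_n)\subset D(x_k,5)$ for $0\le k\le n$, and
$F^{n+1}(U_n)\subset V_{n+1}$;
\item[(iv)] every singular value other than $\pm1$ and $1/2$ lies in some $V_n$
or in its mirror image in the real axis.
\end{description}
With the explicit choices in \cite{FGJ} one may take $b=0.009/20$ and
$\kappa=1/2$. For the latter, note that on $F^n(U_n)$ the map has the form
$F=w_{n+1}+\beta\xi^d$, with $0<\beta\le1/2$, $|\xi|\le1/2$ and
$2^{-d}<\sigma_{n+1}$. Bishop's two grand orbits are the one containing the disks
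$U_n$ and its mirror image. Let $\Omega$ be their union.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $\alpha\in\Julia(F)$; we verify \eqref{eq:shield}. By \textbf{(iii)} and
\textbf{(iv)}, $P(F)$ is covered by the three escaping orbits in \textbf{(i)},
the sets $F^k(V_n)$ with $0\le k\le n$, and the mirror images of these sets. The
three orbits do not accumulate at $\alpha$, so by symmetry it suffices to
consider $q\in F^k(V_n)$. Since $x_k\to\infty$, only finitely many values of $k$
occur near $\alpha$, and we may fix one of them.

The sets $F^k(\overline{V_n})$ are compact subsets of $\Fatou(F)$ which shrink to
$x_k$ as $n\to\infty$. So there is nothing to check unless $\alpha=x_k$, and then
only large $n$ matter. For $v\in V_n$ we have
$$
D(v,(1-\kappa)\sigma_n)\subset U_n\subset\Omega
\qquad\text{and}\qquad|v-1/2|\le(1+1/b)\sigma_n.
$$
By \textbf{(i)}, $F^k$ is a bi-Lipschitz homeomorphism from a neighborhood of
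$1/2$ onto a neighborhood of $x_k$. Applying it gives \eqref{eq:shield} for
$q=F^k(v)$, with $c$ independent of $v$ and $n$. The theorem now follows from
Lemma~\ref{lem:criterion}.
\end{proof}


\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

The following lemma will apply to both factors.

\begin{lem}\label{lem:basin}
Let $\varphi$ be a transcendental entire function and let $\rho\ge2$. Suppose
that
\begin{equation}\label{eq:expanding}
|\varphi(z)|\ge\rho\quad\Longrightarrow\quad
\Re z>\rho\ \text{ and }\ |\varphi'(z)|\ge|\varphi(z)|.
\end{equation}
Then $\Fatou(\varphi)$ is the basin of an attracting fixed point and contains
$\overline{D(0,\rho)}$. In particular, every Fatou component of $\varphi$ is
preperiodic.
\end{lem}

\begin{proof}
By \eqref{eq:expanding}, $\varphi$ maps $\overline{D(0,\rho)}$ into $D(0,\rho)$.
This closed disk therefore lies in the basin $A$ of an attracting fixed point.

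Suppose that some disk $D(z,r)$ is disjoint from $A$. On this disk
$|\varphi^n|\ge\rho$ for all $n$, and hence $\Re\varphi^n>0$ for all $n$, by
\eqref{eq:expanding}. The Schwarz lemma for maps into the right half-plane gives
$$
|(\varphi^n)'(z)|\le\frac2r\,|\varphi^n(z)|,
$$
whereas the chain rule and \eqref{eq:expanding} give
$$
|(\varphi^n)'(z)|\ge\prod_{j=1}^n|\varphi^j(z)|\ge2^{n-1}|\varphi^n(z)|.
$$
These inequalities are incompatible for large $n$, so $A$ is dense. Every Fatou
component thus meets the open set $A$, and lies in $A$ by Vitali's theorem. It is
then eventually mapped into the component containing the fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $h$ be the map constructed in Section~\ref{sec:example}, with $\rho$ as in
Theorem~\ref{thm:prototype}. By part \textbf{(b)} of that theorem, there is
$\varepsilon\in(0,1)$ such that $\varepsilon|h|<\rho$ on $\{\Re z\le2\rho\}$.
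Define
$$
f(z):=h\Big(\frac{z-\rho}{\varepsilon}\Big)
\qquad\text{and}\qquad g(z):=\rho+\varepsilon h(z).
$$
A translation conjugates $g$ to
$\tilde g(z):=g(z+\rho)-\rho=\varepsilon h(z+\rho)$. The singular sets
$S(f)=S(h)$ and $S(\tilde g)=\varepsilon S(h)$ lie in $\overline{D(0,\rho)}$, so
$f,g\in\classB$.

Both $f$ and $\tilde g$ satisfy \eqref{eq:expanding}. Indeed, if
$|f(z)|\ge\rho$, then Theorem~\ref{thm:prototype}\textbf{(c)} gives $\Re z>\rho$
and $|f'(z)|\ge|f(z)|/\varepsilon$. If $|\tilde g(z)|\ge\rho$, then $\Re z>\rho$
by the choice of $\varepsilon$. Also $|h(z+\rho)|\ge\rho$, so \textbf{(c)} gives
$|\tilde g'(z)|\ge|\tilde g(z)|$. Lemma~\ref{lem:basin} now yields all the
assertions about $f$ and $g$.

Finally, $f\circ g=h\circ h$ has the same Fatou set as $h$, and it maps $W_j$
into $W_{j+2}$. By Lemma~\ref{lem:distinct}, the sequences
$$
W_0,\,W_2,\,W_4,\dots\qquad\text{and}\qquad W_1,\,W_3,\,W_5,\dots
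$$
have no repeated terms and no common term. Hence $W_0$ and $W_1$ are wandering
domains of $f\circ g$ in distinct grand orbits.
\end{proof}


\end{document}
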